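\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\SL}{\mathit{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Root Functions and Harnack's Inequality]
      {On Completeness of Root Functions \\ via Harnack's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Shlapunov and Tarkhanov on the completeness of root
functions of second order elliptic problems with discontinuous boundary conditions of Robin
type. The hypotheses and conclusions are unchanged. Carleman's resolvent estimate and the
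Phragm\'en--Lindel\"of principle are replaced by one inequality for eigenvalues of matrices,
which is Harnack's inequality for the function $w \mapsto \re \tr (X+wY)^q$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A self-adjoint boundary value problem with compact resolvent has enough eigenfunctions to
expand any datum. Without self-adjointness even the existence of one eigenvalue needs proof,
and the eigenfunctions have to be supplemented by root functions. The first general
completeness theorem is due to Keldysh \cite{Keld51}. Elliptic problems in smooth domains were
treated by Browder \cite{Brow53} and Agmon \cite{Agmo62}, and variational problems in Lipschitz
domains by Agranovich \cite{Agra94}, \cite{Agra11}. The abstract theory is surveyed in
\cite{Shka16}.

Shlapunov and Tarkhanov \cite{ShlaTark13} considered Robin type problems with discontinuous
coefficients in a Lipschitz domain $\cD \subset \R^n$. These need not be coercive, and the
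energy space is only assumed to lie in $H^s (\cD)$ for some $s > 0$. Their main theorem
\cite[Theorem~4.6]{ShlaTark13} allows the self-adjoint problem to be perturbed by the sum of a
compact operator and an operator of norm less than $|\sin (\pi s/n)|$. It locates the spectrum
and the rays of minimal growth, and asserts that the root functions are complete in the energy
space, in its dual and in $L^2 (\cD)$.

Their proof follows Agmon's scheme. A vector orthogonal to all root functions gives rise to an
entire function. This function is bounded on large circles by a Carleman type estimate for
resolvents of Schatten class operators, quoted from \cite{DunfSchw63}, and then the
Phragm\'en--Lindel\"of principle is applied between the rays. The Carleman estimate in turn
rests on regularised determinants and on lower bounds for entire functions. The shortest
earlier route we know of is a reduction to the Keldysh--Lidskii theorem on operators with
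numerical range in a corner, see \cite[Ch.~V, \S~6]{GokhKrei69}. The difficulty then lies in
that theorem, which is again proved by a growth estimate for an entire resolvent and the
Phragm\'en--Lindel\"of principle.

There are also arguments based on sums of eigenvalues. For trace class operators one can use
Lidskii's trace theorem \cite{Lids59}; see \cite{ChanHelfLapt04} for the use of traces of
integer powers to produce eigenvalues. Gil' \cite{Gil07} derived lower bounds for eigenvalues
from inequalities between the Hermitian parts of a quasinilpotent operator. The sharp
inequality of this kind was recently obtained by Long \cite[Corollary~1.6]{Long26} by means of
Hein\"avaara's tracial joint spectral measure. It implies Lemma \ref{l.radius} below for
$p \geq 2$.

In this paper the essential step takes place in finite dimensions. We join a matrix $X + iY$
to its real part by the pencil $X + wY$ and observe that $\re \tr (X+wY)^q$ is a positive
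harmonic function of $w$ in a fixed rhombus. Harnack's inequality compares its values at $i$
and at $0$, with a constant independent of the size of the matrix. Used for two exponents $q$,
this bounds the spectral radius from below, and completeness follows. No determinants, entire
functions, Weyl inequalities or trace theorem are needed, and the proof of completeness uses
the resolvent of the boundary value problem at one point only.

The theorems proved here are known. Our contribution is the argument of Lemmas \ref{l.matrix}
and \ref{l.radius}, which we have not found in the literature. Including a sectorial operator
in a holomorphic family is a device familiar from Kato's work, cf.\
\cite[Ch.~VII, \S~4]{Kato66}, and potential theory has long been applied to the spectra of such
families, see \cite{Aupe91}. The passage to the orthogonal complement of the root vectors is
classical \cite{GokhKrei69}, and so is the form method of Section \ref{s.rays}, cf.\
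\cite[Ch.~VI]{Kato66}. The transfer of completeness between the three spaces is taken from
\cite{Agra11} and \cite{ShlaTark13}. All these steps are proved below.

\section{Compact sectorial operators}
\label{s.sectorial}

All Hilbert spaces are complex, and $\arg z$ takes its values in $(-\pi,\pi]$. A root vector of
an operator $A$ is a vector $u \neq 0$ in the domain of some power $A^m$, such that
$(A-\lambda)^m u = 0$ for some $\lambda \in \C$. A system of vectors is complete if its linear
span is dense. For bounded $A$ we write $\re A = (A + A^\ast)/2$, and
$r (A) = \lim \| A^m \|^{1/m}$ is the spectral radius.

If $X$ is compact and non-negative, $\tr X^p$ stands for the sum of the $p$-th powers of its
eigenvalues, where $p > 0$. By the minimax principle, this sum does not increase when $X$ is
compressed to a closed subspace or replaced by a smaller non-negative operator.

\begin{defn}
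Let $0 < \vartheta < \pi/2$. A bounded operator $A$ is called $\vartheta$-sectorial if
$(Au,u) \neq 0$ and $|\arg (Au,u)| \leq \vartheta$ for all $u \neq 0$.
\end{defn}

We use Harnack's inequality in its usual form \cite[\S~1.3]{Rans95}. Given a connected open set
$\Omega \subset \C$ and points $a, b \in \Omega$, there is a constant $h$ such that
$h^{-1} v (a) \leq v (b) \leq h\, v (a)$ for every positive harmonic function $v$ in $\Omega$.

\begin{lem}
\label{l.matrix}
Let $q > 0$ and $q \vartheta < \pi/2$. There is a constant $\kappa_q$, depending only on $q$ and
$\vartheta$, such that
$$
   \kappa_q^{-1} \tr (\re A)^q
 \leq \sum_j |\lambda_j (A)|^q
 \leq \kappa_q \tr (\re A)^q
$$
for every $\vartheta$-sectorial matrix $A$, the eigenvalues $\lambda_j (A)$ being counted with
algebraic multiplicity.
\end{lem}

\begin{proof}
The principal branch of $z^q$ has positive real part in the convex corner
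$$
   \Sigma = \{ z \neq 0 :\ |\arg z| < \min (\pi/2, \pi/(2q)) \}.
$$
The set
$$
   \Omega = \{ w \in \C :\ 1 + w \tan \vartheta \in \Sigma,\ 1 - w \tan \vartheta \in \Sigma \}
$$
is open and convex, contains $0$ and $i$, and depends only on $q$ and $\vartheta$.

Write $A = X + iY$ with Hermitian $X$ and $Y$, and let $w \in \Omega$. An eigenvalue of $X + wY$
with unit eigenvector $u$ equals $(Xu,u) (1 + tw)$, where $(Xu,u) > 0$ and the real number
$t = (Yu,u)/(Xu,u)$ satisfies $|t| \leq \tan \vartheta$. By convexity, this eigenvalue lies in
$\Sigma$. Hence the function
$$
   F (w)
 = \sum_j \lambda_j (X + wY)^q
 = \frac{1}{2 \pi i} \int_\gamma z^q \tr \big( (z - X - wY)^{-1} \big)\, dz
$$
has positive real part in $\Omega$. Here $\gamma$ is a contour in $\Sigma$ surrounding the
eigenvalues. Since one contour serves for all $w$ near a given point, $F$ is holomorphic.

Harnack's inequality for $\re F$ at the points $0$ and $i$ now reads
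$$
   h^{-1} \tr X^q \leq \sum_j \re \big( \lambda_j (A)^q \big) \leq h \tr X^q,
$$
where $h$ depends only on $\Omega$. As $|\arg \lambda_j (A)| \leq \vartheta$, the $j$-th summand
lies between $|\lambda_j (A)|^q \cos q \vartheta$ and $|\lambda_j (A)|^q$. So we may take
$\kappa_q = h / \cos q \vartheta$.
\end{proof}

\begin{lem}
\label{l.radius}
Let $A$ be a compact $\vartheta$-sectorial operator in a non-zero Hilbert space. If
$\tr (\re A)^p < \infty$ for some $p > 0$ with $p \vartheta < \pi/2$, then $r (A) > 0$.
\end{lem}

\begin{proof}
Fix $q > p$ with $q \vartheta < \pi/2$. Take an orthonormal basis of eigenvectors of $\re A$,
with eigenvalues $x_1 \geq x_2 \geq \ldots > 0$, and let $P_N$ be the orthogonal projection onto
the span of the first $N$ of them ($P_N = I$ if the basis has fewer elements). On this span,
$A_N = P_N A P_N$ is a $\vartheta$-sectorial matrix whose real part is diagonal with entries
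$x_j$. Lemma \ref{l.matrix}, used for $q$ and for $p$, gives
$$
   \kappa_q^{-1} x_1^q
 \leq \sum_j |\lambda_j (A_N)|^q
 \leq r (A_N)^{q-p} \sum_j |\lambda_j (A_N)|^p
 \leq r (A_N)^{q-p}\, \kappa_p \tr (\re A)^p.
$$
Thus $r (A_N) \geq c$ with $c > 0$ independent of $N$, and so $\| A_N^m \| \geq c^m$ for all $m$.
Since $A$ is compact, $A_N \to A$ in norm. Therefore $\| A^m \| \geq c^m$ for all $m$, whence
$r (A) \geq c$.
\end{proof}

The next statement is the Keldysh--Lidskii theorem without the limiting case
$p \vartheta = \pi/2$, which we shall not need.

\begin{thm}
\label{t.sectorial}
Let $R$ be a compact $\vartheta$-sectorial operator in a Hilbert space $H$. If
$\tr (\re R)^p < \infty$ for some $p > 0$ with $p \vartheta < \pi/2$, then the root vectors of
$R$ are complete in $H$.
\end{thm}

\begin{proof}
Let $M$ be the closed span of the root vectors and $P$ the orthogonal projection onto $M^\perp$.
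Suppose $M^\perp \neq \{ 0 \}$. The compression $A = P R|_{M^\perp}$ is compact and
$\vartheta$-sectorial, and $\tr (\re A)^p \leq \tr (\re R)^p$. By Lemma \ref{l.radius}, its
spectrum contains a point $\mu \neq 0$.

By the Riesz theory of compact operators, $H = \ker (R-\mu)^m + (R-\mu)^m H$ for some $m \geq 1$.
The first summand lies in $M$, and $R - \mu$ maps $M$ into itself. Hence
$$
   H = M + (R-\mu) H = M + (R-\mu) M^\perp.
$$
Applying $P$ we get $M^\perp = (A-\mu) M^\perp$. By the Fredholm alternative $A - \mu$ is
invertible, which contradicts the choice of $\mu$.
\end{proof}

\section{Weak setting of the Sturm-Liouville problem}
\label{s.SL}

Let $H$ be a Hilbert space with norm $\| \cdot \|$, and let $H^+$ be a Hilbert space with norm
$\| \cdot \|_+$ which is densely and continuously embedded into $H$. Denote the embedding by
$\iota$. Let $H^-$ be the space of continuous conjugate linear functionals on $H^+$, with norm
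$\| \cdot \|_-$, and write $\langle f, v \rangle$ for the value of $f$ at $v$. We regard $H$ as a
subspace of $H^-$ by setting $\langle f, v \rangle = (f,v)$. It is dense, for no non-zero
$v \in H^+$ is annihilated by all $f \in H$. Since $(f,v) = (\iota^\ast f, v)_+$, the
non-negative operator $Q = \iota \iota^\ast$ in $H$ satisfies
\begin{equation}
\label{eq.Q}
   \| f \|_-^2 = \| \iota^\ast f \|_+^2 = (Qf,f)
\end{equation}
for all $f \in H$.

Define $L_0 : H^+ \to H^-$ by $\langle L_0 u, v \rangle = (u,v)_+$. We study operators
\begin{equation}
\label{eq.L}
   L = L_0 + \delta L + C :\ H^+ \to H^-,
\end{equation}
where $\delta L$ is bounded with $\| \delta L \| < 1$ and $C$ is compact. Set
$$
   \omega = \arcsin \| \delta L \|,
$$
and let $T$ be the operator in $H^-$ with domain $H^+$ given by $Tu = Lu$. Its spectrum is called
discrete if it consists of eigenvalues of finite algebraic multiplicity without finite
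accumulation points. A ray from the origin is of minimal growth if $(T-\lambda)^{-1}$ exists for
all large $\lambda$ on the ray and its norm in $H^-$ is $O (|\lambda|^{-1})$.

In \cite{ShlaTark13} this scheme arises from the problem
$$
\left\{
\begin{array}{rclcl}
   \displaystyle
   - \sum_{i,j=1}^n \partial_i (a_{i,j} \partial_j u) + \sum_{j=1}^n a_j \partial_j u + a_0 u
 & = & \lambda u & \mbox{in} & \cD,
\\
   b_1 \partial_c u + \partial_t u + b_0 u
 & = & 0 & \mbox{on} & \partial \cD
\end{array}
\right.
$$
in a bounded Lipschitz domain $\cD \subset \R^n$. The matrix $(a_{i,j})$ is Hermitian,
$\partial_c$ is the conormal derivative and $\partial_t$ a tangential one. The boundary
coefficients may be discontinuous, and on a part $S$ of $\partial \cD$ the condition reduces to
$u = 0$. Let $H^1 (\cD,S)$ consist of the functions of $H^1 (\cD)$ vanishing on $S$. One takes
$H = L^2 (\cD)$, and $H^+ = H_{\SL} (\cD)$ is the completion of $H^1 (\cD,S)$ in the scalar
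product
$$
   (u,v)_+
 = \int_{\cD} \Big( \sum_{i,j=1}^n a_{i,j} \partial_j u\, \overline{\partial_i v}
                  + a_{0,0} u \overline{v} \Big) dx
 + \int_{\partial \cD \setminus S} \frac{b_{0,0}}{b_1}\, u \overline{v}\, ds,
$$
where $a_{0,0}$ and $b_{0,0}$ are parts of $a_0$ and $b_0$ with $a_{0,0} \geq 0$ and
$b_{0,0}/b_1 \geq 0$. It is a standing hypothesis of \cite{ShlaTark13} that this space is
continuously embedded into $L^2 (\cD)$. Being the completion of $L^2 (\cD)$ in the norm
$\| \cdot \|_-$, our $H^-$ is the space denoted there by $H^-_{\SL} (\cD)$. The remaining terms
of the problem make up $\delta L + C$. The explicit form of the scalar product plays no role
below.

\section{Rays of minimal growth of the resolvent}
\label{s.rays}

The compact summand in (\ref{eq.L}) can be absorbed by a shift of the spectral parameter.

\begin{lem}
\label{l.shift}
For every $\vartheta \in (\omega, \pi/2)$ there is $k \geq 0$ such that, with the notation
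$[u]^2 = \| u \|_+^2 + k \| u \|^2$,
\begin{equation}
\label{eq.disk}
   \big| \langle (L+k) u, u \rangle - [u]^2 \big| \leq [u]^2 \sin \vartheta
\end{equation}
for all $u \in H^+$.
\end{lem}

\begin{proof}
Put $2 \eta = \sin \vartheta - \| \delta L \| > 0$. Since $C$ is compact and $H$ is dense in
$H^-$, there is a bounded operator $C_1 : H^+ \to H$ of finite rank which differs from $C$ by at
most $\eta$ in the norm of operators from $H^+$ to $H^-$. Let $c$ be the norm of
$C_1 : H^+ \to H$. The left-hand side of (\ref{eq.disk}) equals
\begin{align*}
   |\langle (\delta L + C) u, u \rangle|
 &\leq (\| \delta L \| + \eta)\, \| u \|_+^2 + c\, \| u \|_+ \| u \|
\\
 &\leq \| u \|_+^2 \sin \vartheta + \frac{c^2}{4 \eta}\, \| u \|^2,
\end{align*}
and so $k = c^2 / (4 \eta \sin \vartheta)$ will do.
\end{proof}

\begin{lem}
\label{l.resolvent}
Let $\vartheta$ and $k$ be as in Lemma \ref{l.shift}, and $\vartheta < \varphi \leq \pi/2$. If
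$\lambda = -k$ or $|\arg (\lambda + k)| \geq \varphi$, then $L - \lambda : H^+ \to H^-$ is an
isomorphism, and for all $f \in H^-$
\begin{align}
\label{eq.res+}
   \| (L-\lambda)^{-1} f \|_+
 &\leq \frac{\| f \|_-}{\sin \varphi - \sin \vartheta},
\\
\label{eq.res-}
   |\lambda|\, \| (L-\lambda)^{-1} f \|_-
 &\leq \Big( 1 + \frac{\| L \|}{\sin \varphi - \sin \vartheta} \Big) \| f \|_-.
\end{align}
\end{lem}

\begin{proof}
The point $(\lambda + k) \| u \|^2$ lies outside the open corner $|\arg z| < \varphi$, so its
distance from $[u]^2$ is at least $[u]^2 \sin \varphi$. Together with (\ref{eq.disk}) this gives
$$
   |\langle (L-\lambda) u, u \rangle|
 \geq (\sin \varphi - \sin \vartheta)\, [u]^2
 \geq (\sin \varphi - \sin \vartheta)\, \| u \|_+^2.
$$
As in the Lax--Milgram lemma, it follows that $L - \lambda$ is bounded below and that no
$u \neq 0$ is annihilated by its whole range. Hence it is an isomorphism and (\ref{eq.res+})
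holds. The identity $\lambda (L-\lambda)^{-1} f = L (L-\lambda)^{-1} f - f$ then yields
(\ref{eq.res-}).
\end{proof}

\section{Completeness of root functions}
\label{s.main}

We first treat an arbitrary triple $H^+ \subset H \subset H^-$ and an operator of the form
(\ref{eq.L}).

\begin{thm}
\label{t.abstract}
Suppose that $\iota$ is compact and $\tr Q^p < \infty$ for some $p > 0$ with $p \omega < \pi/2$.
Then:

1) The spectrum of $T$ is discrete.

2) For each $\varepsilon > 0$, only finitely many eigenvalues of $T$ lie outside the corner
$|\arg \lambda| < \omega + \varepsilon$.

3) Every ray $\arg \lambda = \psi$ with $|\psi| > \omega$ is of minimal growth.

4) The root vectors of $T$ are complete in each of the spaces $H^-$, $H$ and $H^+$.
\end{thm}

\begin{proof}
Given $\varepsilon > 0$, choose $\vartheta$ and $\varphi$ with
$$
   \omega < \vartheta < \varphi < \min (\omega + \varepsilon, \pi/2),
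 \qquad
   p \vartheta < \pi/2,
$$
and take $k$ from Lemma \ref{l.shift}.

By Lemma \ref{l.resolvent}, $(T+k)^{-1}$ exists and maps $H^-$ continuously to $H^+$. Thus $T$ is
closed and has compact resolvent, which gives 1). Every $\lambda$ of sufficiently large modulus
with $|\arg \lambda| \geq \omega + \varepsilon$ satisfies $|\arg (\lambda + k)| \geq \varphi$. It
is therefore a resolvent point at which (\ref{eq.res-}) holds. Since the spectrum is discrete and
$\varepsilon$ is arbitrary, this proves 2) and 3).

To prove 4), let $R$ be the restriction of $(L+k)^{-1}$ to $H$, viewed as a compact operator in
$H$. Take a non-zero $f \in H$ and put $u = Rf \neq 0$. By (\ref{eq.disk}), the number
$$
   \overline{(Rf,f)} = (f,u) = \langle (L+k) u, u \rangle
$$
lies in the closed disk with centre $[u]^2 > 0$ and radius $[u]^2 \sin \vartheta$. Hence $R$ is
$\vartheta$-sectorial. Moreover, (\ref{eq.res+}) and (\ref{eq.Q}) give
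$$
   \re (Rf,f)
 \leq \| f \|_-\, \| u \|_+
 \leq \frac{(Qf,f)}{\sin \varphi - \sin \vartheta},
$$
and so $\tr (\re R)^p < \infty$. By Theorem \ref{t.sectorial}, the linear span $\cE$ of the root
vectors of $R$ is dense in $H$, and consequently in $H^-$.

As $R$ is injective and compact, each of its eigenvalues $\mu$ is non-zero, and $R$ maps the
finite-dimensional space $E = \ker (R-\mu)^m$ onto itself. It follows that $E \subset H^+$ and
that $T + k$ acts on $E$ as the inverse of $R|_E$. So $T + k - \mu^{-1}$ is nilpotent on $E$, and
$\cE$ is spanned by root vectors of $T$. Finally, the isomorphism $(L+k)^{-1} : H^- \to H^+$
carries the dense subspace $\cE$ of $H^-$ onto $R \cE = \cE$. Thus $\cE$ is dense in $H^+$, too.
\end{proof}

For the boundary value problem it remains to find the admissible exponents $p$. We use the
extension theorem for Sobolev--Slobodetskii spaces: if $\cD$ is a bounded Lipschitz domain and
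$s > 0$, there is a bounded linear extension operator $H^s (\cD) \to H^s (\R^n)$, see
\cite[Appendix~A]{McLe00}.

\begin{lem}
\label{l.Sobolev}
Let $H = L^2 (\cD)$, and let $H^+$ be continuously embedded into $H^s (\cD)$ with $s > 0$. Then
$\iota$ is compact and $\tr Q^p < \infty$ for all $p > n/(2s)$.
\end{lem}

\begin{proof}
Place $\overline{\cD}$ inside a cube and identify opposite faces to obtain a torus
$\mathbb{T}^n$. Then $\iota$ factors as
$$
   H^+ \longrightarrow H^s (\mathbb{T}^n) \stackrel{J}{\longrightarrow} L^2 (\mathbb{T}^n)
       \longrightarrow L^2 (\cD),
$$
where the first map is extension followed by a smooth cut-off, and the last is restriction. Both
are bounded. For the usual Fourier norms, the embedding $J$ is diagonal with singular numbers
$(1 + |m|^2)^{-s/2}$, $m \in \mathbb{Z}^n$. Hence $\iota$ is compact, and by the minimax principle
its singular numbers satisfy $s_\nu (\iota) \leq c\, s_\nu (J)$. Therefore
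$$
   \tr Q^p
 = \sum_\nu s_\nu (\iota)^{2p}
 \leq c^{2p} \sum_{m \in \mathbb{Z}^n} (1 + |m|^2)^{-sp},
$$
which is finite if $2sp > n$.
\end{proof}

This yields the theorem of Shlapunov and Tarkhanov \cite[Theorem~4.6]{ShlaTark13}.

\begin{thm}
\label{t.main}
Assume there is a continuous embedding $H_{\SL} (\cD) \hookrightarrow H^s (\cD)$ with $s > 0$. Let
$\delta L$ and $C$ be bounded operators from $H_{\SL} (\cD)$ to $H^-_{\SL} (\cD)$, such that $C$ is
compact and $\| \delta L \| < |\sin (\pi s/n)|$. Then the operator $T$ in $H^-_{\SL} (\cD)$ defined
by $L_0 + \delta L + C$ has properties 1)--4) of Theorem \ref{t.abstract} with
$\omega = \arcsin \| \delta L \|$. In particular, its root functions are complete in
$H^-_{\SL} (\cD)$, $L^2 (\cD)$ and $H_{\SL} (\cD)$.
\end{thm}

\begin{proof}
We have $\| \delta L \| < 1$ and $\omega < \arcsin |\sin (\pi s/n)| \leq \pi s/n$. Hence some
$p > n/(2s)$ satisfies $p \omega < \pi/2$. By Lemma \ref{l.Sobolev}, Theorem \ref{t.abstract}
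applies with this $p$.
\end{proof}

\begin{rem}
Two companion results of \cite{ShlaTark13} are covered as well. If $\delta L = 0$, then
$\omega = 0$ and any finite $p$ is admissible in Theorem \ref{t.abstract}. This is
\cite[Theorem~3.4]{ShlaTark13} on weak perturbations, which is deduced there from Keldysh's
theorem. If $C = 0$, then Lemma \ref{l.shift} holds with $k = 0$ for every $\vartheta$. By Lemma
\ref{l.resolvent}, $T$ is then invertible and its whole spectrum lies in the corner
$|\arg \lambda| \leq \omega$, which gives \cite[Theorem~4.5]{ShlaTark13}.
\end{rem}

\section{An example of Zaremba type}

To illustrate the splitting (\ref{eq.L}), consider for $n \geq 2$ the mixed problem
$$
\left\{
\begin{array}{rclcl}
   \displaystyle
   - \Delta u + \sum_{j=1}^n a_j \partial_j u + a_0 u
 & = & \lambda u & \mbox{in} & \cD,
\\
   u & = & 0 & \mbox{on} & S,
\\
   \partial_\nu u + \partial_t u + b_0 u
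 & = & 0 & \mbox{on} & \partial \cD \setminus S
\end{array}
\right.
$$
with bounded measurable coefficients, $\nu$ being the outward normal, cf.\
\cite[\S\S~6, 7]{ShlaTark13}. Take $H^+ = H^1 (\cD,S)$ with the scalar product of $H^1 (\cD)$, so
that $s = 1$. The operator $C$ given by
$$
   \langle Cu, v \rangle
 = \Big( \sum_{j=1}^n a_j \partial_j u + (a_0 - 1) u, v \Big)_{L^2 (\cD)}
 + (b_0 u, v)_{L^2 (\partial \cD \setminus S)}
$$
is compact, because the embedding $H^1 (\cD) \to L^2 (\cD)$ and the trace map
$H^1 (\cD) \to L^2 (\partial \cD)$ are compact. Suppose that
$(\partial_t u, v)_{L^2 (\partial \cD \setminus S)}$ defines a bounded form on $H^+$ of norm less
than $\sin (\pi/n)$, and let $\delta L$ be the corresponding operator. Then Theorem \ref{t.main}
shows that the root functions are complete in $H^1 (\cD,S)$, in its dual and in $L^2 (\cD)$,
however large the coefficients $a_j$, $a_0$ and $b_0$ may be.

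\end{document}
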